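\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\ft}{\widehat}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ind}{\mathbf 1}

\begin{document}

\title[The modulated Majda--Biello system]{A short proof of well-posedness for the modulated Majda--Biello system}
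\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the results of Arthur, Greco, and Tsugawa on local well-posedness, nonlinear smoothing, and global well-posedness for a coupled modulated KdV system on the circle. All three follow from one pointwise bound on a Fourier multiplier. No rescaling or separate commutator estimate is needed, and the range of negative regularities in the global result improves. Their global statement also includes parameters for which there is no local theory in $L^2$, where their argument does not apply. We prove it there by a separate argument, apart from an explicit range which is empty for almost every coupling constant and which we leave open.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the following system on $\T=\R/(2\pi\Z)$:
\begin{equation}\label{sys}
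\begin{cases}
\dt u+\dx^3u\cdot\dt w=\frac12\dx (v^2),\\
\dt v+\alpha\dx^3v\cdot\dt w=\dx(uv),\\
(u,v)|_{t=0}=(u_0,v_0).
\end{cases}
\end{equation}
Here $u$ and $v$ are real-valued, $u_0$ has mean zero, $\alpha\in(0,4)\setminus\{1\}$, and the modulation $w\colon\R_+\to\R$ is continuous, with $w(0)=0$. For $w(t)=t$ this is the model of Majda and Biello \cite{MB} for interacting Rossby waves. Arthur, Greco, and Tsugawa \cite{AGT} showed that, under a Diophantine condition on $\alpha$, a sufficiently irregular modulation makes \eqref{sys} globally well-posed in any prescribed Sobolev space. Our aim is to simplify their proof.

\subsection{Background}

The unmodulated system was studied by Oh \cite{Oh1,Oh2}, who found that its well-posedness depends on arithmetic properties of $\alpha$. For almost every $\alpha$ he obtained local solutions in $H^s$ for $s>\frac12$ and global ones for $s>\frac57$. Wang and Yang \cite{WY} have recently closed this gap.

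The pathwise theory of modulated equations, begun by Chouk and Gubinelli \cite{CG}, rests on a notion due to Catellier and Gubinelli \cite{CaG}.

\begin{definition}
Let $\Phi_{t,r}(\xi)=\int_r^te^{i\xi w(t')}dt'$. The path $w$ is \emph{$(\rho,\g)$-irregular} on $[0,T]$ if, for some constant $C$,
\begin{equation}\label{irr}
|\Phi_{t,r}(\xi)|\le C|t-r|^\g\jb{\xi}^{-\rho}\qquad(\xi\in\R,\ 0\le r\le t\le T).
\end{equation}
It is $(\rho,\g)$-irregular on $\R_+$ if this holds for every $T$, with $C=C(T)$.
\end{definition}

For the modulated KdV equation, Chouk, Gubinelli, Li, Li, and Oh \cite{CGLLO} constructed local solutions at any regularity when $\rho$ is large. They also obtained global solutions in negative Sobolev spaces above $H^{-3/2}$, by combining the sewing lemma with the $I$-method of \cite{CKSTT}. Greco, Gubinelli, Liu, and Oh \cite{GGLO} passed the exponent $-\frac32$ by means of a one-parameter family of scalings, and \cite{AGT} carries that method over to \eqref{sys}. Other approaches to modulated equations are developed in \cite{GLLO,Rob}.

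We use the same notion of solution as \cite{CGLLO,AGT}. Let $\HH^s$ be the space of real pairs $f=(f^1,f^2)\in H^s(\T)\times H^s(\T)$ such that $f^1$ has mean zero. Put
\[
U(t)f=\big(e^{-w(t)\dx^3}f^1,e^{-\alpha w(t)\dx^3}f^2\big),\qquad
\mathcal N(f,g)=\dx\big(\tfrac12f^2g^2,\ f^1g^2\big),
\]
where superscripts denote components, and define the \emph{driver}
\[
X_{t,r}(f,g)=\int_r^tU(t')^{-1}\mathcal N\big(U(t')f,U(t')g\big)\,dt'.
\]
A \emph{solution} on $[0,\tau]$ is a pair $(u,v)(t)=U(t)z_t$, where $z\in C^\g([0,\tau];\HH^s)$ satisfies
\begin{equation}\label{YDE}
z_t=z_0+\int_0^tX_{dt'}(z,z),\qquad z_0=(u_0,v_0).
\end{equation}
The integral is a Young integral; see Subsection \ref{SS:young}. Uniqueness refers to this class. Local well-posedness is called \emph{semilinear} when it is obtained by a contraction argument.

\subsection{Main results}

The resonances of \eqref{sys} are governed by the number
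\[
c=\frac12-\frac{\sqrt{12\alpha^{-1}-3}}6,\qquad\text{which satisfies}\qquad c^2-c=\frac{1-\alpha}{3\alpha}.
\]

\begin{definition}[\cite{Arn,Oh1}]
The \emph{minimal type index} $\nu_c\in[0,\infty]$ is the infimum of those $\nu>0$ for which there is $C_\nu>0$ such that
\begin{equation}\label{dio}
|n'+cn|\ge C_\nu|n|^{-1-\nu}\qquad(n,n'\in\Z,\ n\ne0).
\end{equation}
\end{definition}

One has $\nu_c=0$ for almost every $\alpha$. Throughout the paper we assume
\begin{equation}\label{standing}
\rho\ge\tfrac12,\qquad \tfrac12<\g<1,\qquad 0<\eps<1-\nu_c,
\end{equation}
and we set
\[
\nu=\nu_c+\eps,\qquad \s=1-\rho(1-\nu).
\]
In particular $c$ is irrational, and \eqref{dio} holds for this $\nu$.

\begin{theorem}\label{T:main}
Assume \eqref{standing}. Let $w$ be $(\rho,\g)$-irregular on $[0,T]$, and let $s\ge\s$.

\smallskip\noindent
\textup{(i) (local well-posedness).} The system \eqref{sys} is semilinearly locally well-posed in $\HH^s$.

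\smallskip\noindent
\textup{(ii) (nonlinear smoothing).} If $0\le\kappa\le\min(s-\s,2\rho-1)$, then a solution on $[0,\tau]$ satisfies
\[
(u,v)-U(t)(u_0,v_0)\in C([0,\tau];\HH^{s+\kappa}).
\]

\noindent
\textup{(iii) (global well-posedness).} Let $w$ be $(\rho,\g)$-irregular on $\R_+$ and let $\s\le0$. If $s\ge0$ or $s>\g\s$, then \eqref{sys} is globally well-posed in $\HH^s$.
\end{theorem}

\begin{remark}
Parts (i) and (ii) are those of \cite[Theorem 1.8]{AGT}; the two cases (ii.a) and (ii.b) there are the two values of our minimum. For $s<0$ the condition $\s\le0$ is automatic. In that case \cite{AGT} requires $s>\g\s$ if $\s>-\frac3{2(1-\g)}$, and otherwise requires
\[
s>\frac{2(2\g-1)\s-3(1-\g)^2}{2(3\g-\g^2-1)}
=\g\s+\frac{(1-\g)^3}{3\g-\g^2-1}\Big(-\s-\frac3{2(1-\g)}\Big).
\]
The last term is then nonnegative. So part (iii) contains both cases, and it gives a larger range whenever $\s<-\frac3{2(1-\g)}$.
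\end{remark}

Global well-posedness is also asserted in \cite[Theorem 1.8]{AGT} for $s\ge\s>0$. The proof given for $s\ge0$, in \cite[Corollary 4.2]{AGT}, combines conservation of the $L^2$-norm with persistence of regularity. It needs an existence time which depends only on the $L^2$-norm, and \cite[Proposition 3.7]{AGT} provides one only if $\s\le0$. Even with the freedom in $\eps$, this leaves the case $\rho(1-\nu_c)\le1$ unproved. We treat it by an additional argument.

\begin{theorem}\label{T:pos}
Assume \eqref{standing}. Let $w$ be $(\rho,\g)$-irregular on $\R_+$, let $s\ge\s>0$, and suppose that
\begin{equation}\label{extra}
(1-\g)\big(1-\rho(1-\nu_c)\big)<\g(3\rho-1).
\end{equation}
Then \eqref{sys} is globally well-posed in $\HH^s$.
\end{theorem}

For example, Brownian motion is almost surely $(\rho,\g)$-irregular for every $\rho<1$ and some $\g>\frac12$ \cite{CaG}. For this modulation Theorem \ref{T:pos} gives global solutions for all $s>\nu_c$.

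\begin{remark}[The case left open]
Condition \eqref{extra} holds automatically if $\nu_c=0$, or $\rho\ge\frac23$, or $\g\ge\frac23$. In each of these cases we obtain \cite[Theorem 1.8]{AGT} in full. If \eqref{extra} fails, we prove its parts (i) and (ii) but \emph{not} its part (iii), and we do not know whether that assertion is true. Failure of \eqref{extra} forces $\rho<\frac23$, so the proof in \cite{AGT} does not cover these parameters either.
\end{remark}

The proof of Theorem \ref{T:main} is contained in Sections \ref{S:prel}--\ref{S:gwp}. We stay on $\T$ and use norms which agree with the $L^2$-norm below a frequency $N$. One multiplier bound, Lemma \ref{L:mult}, controls the driver in all these norms. With $N=1$ it gives (i) and (ii). For interactions involving a frequency above $N$ it carries a factor $N^\s$, and only these interactions change the norm. Together with an existence time of order $R^{-1/\g}$ for data of size $R$, this gives (iii) for both signs of $s$ at once. The rescaled equations, the commutator estimate, the persistence of regularity, and the optimization over scaling exponents in \cite{AGT} are not needed. Theorem \ref{T:pos} is proved in Section \ref{S:pos}, on which nothing else depends. The only result that the proofs quote is the sewing lemma.

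Several ingredients are taken from earlier work. The factorization of the resonance function and the counting of near resonances are due to Oh \cite{Oh1}, and are also used in \cite{AGT,WY}. The norms and the symmetrized energy identity are those of the $I$-method \cite{CKSTT}, first combined with sewing in \cite{CGLLO}. Iterating on short intervals with large data, without rescaling, goes back at least to Bourgain \cite{Bo}. The energy in Section \ref{S:pos} is modeled on the Manley--Rowe relations for three-wave interactions \cite{MR}, and the logarithmic iteration there is in the spirit of Brezis and Gallouet \cite{BG}.

\section{Preliminaries}\label{S:prel}

Fix $T>0$. All time intervals lie in $[0,T]$. Implicit constants may depend on $\alpha$, on the fixed exponents, and on the constant in \eqref{irr}. They never depend on $N$.

\subsection{Function spaces}

The circle carries its normalized measure, and $\jb x=(1+x^2)^{1/2}$. For real $N\ge1$ put
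\[
a(x)=a_N(x)=\max(1,|x|/N),\qquad
\|f\|_{s,N}^2=\sum_{n\in\Z}a(n)^{2s}|\ft f(n)|^2,
\]
where $\ft f(n)\in\mathbb C^2$. For each $N$ this is an equivalent norm on $\HH^s$. Since $a_1/N\le a_N\le a_1$,
\begin{equation}\label{data}
\|f\|_{s,N}\le N^{\max(-s,0)}\|f\|_{s,1}.
\end{equation}
For a path $z$ from a compact interval $J$ to a Banach space $H$, we use the H\"older norm
\[
|z|_J=\sup_{t\in J}\|z_t\|+|J|^\g\sup_{r<t\text{ in }J}\frac{\|z_t-z_r\|}{|t-r|^\g}.
\]

\subsection{Sewing lemma and Young integrals}\label{SS:young}

\begin{lemma}[sewing lemma; {\cite{Gub}, \cite[Lemma 4.2]{FH}}]\label{L:sew}
Let $\Theta_{t,r}$, for $r\le t$ in $J$, take values in a Banach space, with $\Theta_{t,r}=O(|t-r|^\g)$. Suppose that, for some $\zeta>1$,
\[
\|\Theta_{t,r}-\Theta_{t,t'}-\Theta_{t',r}\|\le A|t-r|^\zeta\qquad(r\le t'\le t).
\]
Then the sums $\sum_j\Theta_{t_{j+1},t_j}$ over partitions of $[r,t]$ converge as the mesh tends to zero. The limit is additive in the interval, and differs from $\Theta_{t,r}$ by at most $C_\zeta A|t-r|^\zeta$.
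\end{lemma}

Let $Y_{t,r}$ be $n$-linear maps from $H$ to a Banach space, where $n\in\{2,3\}$. Assume that $Y_{t,r}=Y_{t,t'}+Y_{t',r}$ and $\|Y_{t,r}\|\le B|t-r|^\g$. Given $y^{(1)},\dots,y^{(n)}\in C^\g(J;H)$, the expression $\Theta_{t,r}=Y_{t,r}(y^{(1)}_r,\dots,y^{(n)}_r)$ satisfies the hypothesis of Lemma \ref{L:sew} with $\zeta=2\g$ and $A=nB|J|^{-\g}\prod_j|y^{(j)}|_J$. The limit is by definition the Young integral, and so
\begin{equation}\label{young}
\Big\|\int_r^tY_{dt'}(y^{(1)},\dots,y^{(n)})\Big\|\le C_0B|t-r|^\g\prod_j|y^{(j)}|_J,\qquad C_0=C_0(\g).
\end{equation}

\begin{lemma}\label{L:fix}
Suppose that $\|X_{t,r}(f,g)\|\le B|t-r|^\g\|f\|\|g\|$ in $H$. Let $\|f\|\le R$, and let $J=[t_0,t_1]$ satisfy $16C_0BR|J|^\g\le1$. Then the equation $z_t=f+\int_{t_0}^tX_{dt'}(z,z)$ has a unique solution in $C^\g(J;H)$. It satisfies $|z|_J\le2R$ and is a Lipschitz function of $f$.
\end{lemma}

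\begin{proof}
By \eqref{young}, $\big|\int_{t_0}^\cdot X_{dt'}(y,z)\big|_J\le2C_0B|J|^\g|y|_J|z|_J$. Hence the right-hand side of the equation maps the ball $\{|z|_J\le2R\}$ to itself with Lipschitz constant $\frac12$. This gives existence and Lipschitz dependence. The same bound, applied on successive short subintervals, shows that any two solutions in $C^\g(J;H)$ agree.
\end{proof}

\subsection{Auxiliary estimates}

Both equations of \eqref{sys} involve the same frequency triples and the same resonance function:
\[
\Gamma=\{k\in\Z^3:k_0+k_1+k_2=0,\ k_0\ne0\},\qquad \Xi(k)=k_0^3+\alpha k_1^3+\alpha k_2^3.
\]
Indeed, for trigonometric polynomials $f,g,h\in\HH^0$,
\begin{equation}\label{dual}
\big(X_{t,r}(f,g),h\big)_{L^2}
=-i\sum_{k\in\Gamma}\Phi_{t,r}(\Xi)\Big[\frac{k_0}2\,\ft{h^1}(k_0)\ft{f^2}(k_1)\ft{g^2}(k_2)
+k_2\,\ft{f^1}(k_0)\ft{g^2}(k_1)\ft{h^2}(k_2)\Big].
\end{equation}
Introduce the linear forms $d_0=k_0$, $d_1=k_1+ck_0$, and $d_2=k_2+ck_0$, and write
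\[
M=\max_j|k_j|,\qquad m=\min_j|k_j|,\qquad d=\min_j|d_j|,\qquad \RR=\{k\in\Gamma:d<\tfrac12\}.
\]
The two largest of the $|k_j|$ are at least $M/2$, so
\begin{equation}\label{prod}
\Pi(k):=a(k_0)a(k_1)a(k_2)\sim a(M)^2a(m).
\end{equation}

\begin{lemma}\label{L:res}
\textup{(i)} On $\Gamma$ we have $|\Xi|\sim M^2d$ and $M^{-1-\nu}\les d\le M$.

\noindent\textup{(ii)} On $\RR$ we have $\jb{k_j}\sim M$ for every $j$, and fixing any one entry leaves $O(1)$ triples.

\noindent\textup{(iii)} For nonnegative sequences $F_0,F_1,F_2$,
\[
\sum_{k\in\Gamma}\big(\ind_\RR(k)+\jb m^{-\rho(1+\nu)}\big)\prod_jF_j(k_j)\les\prod_j\|F_j\|_{\ell^2}.
\]
\end{lemma}

\begin{proof}
(i) The equation for $c$ gives $\Xi=(1-\alpha)k_0^3+3\alpha k_0k_1k_2=3\alpha d_0d_1d_2$. Since $d_1+d_2=(2c-1)k_0$ and $c\ne\frac12$, any two of the $d_j$ are coordinates on the plane $k_0+k_1+k_2=0$. So the two largest of the $|d_j|$ are comparable to $M$. The lower bound on $d$ follows from \eqref{dio}.

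(ii) As $|d_0|\ge1$, a triple in $\RR$ is within distance $1$ of $k_0(1,-c,c-1)$ or of $k_0(1,c-1,-c)$. Both claims follow because $c\ne0,1$.

(iii) For the sum over $\RR$, bound $F_0$ by its supremum and use (ii) and the Cauchy--Schwarz inequality. For the other sum, Cauchy--Schwarz with $k_j$ fixed gives
\begin{equation}\label{conv}
\sum_{k\in\Gamma}\omega(k_j)\prod_iF_i(k_i)\le\|\omega F_j\|_{\ell^1}\prod_{i\ne j}\|F_i\|_{\ell^2}
\le\|\omega\|_{\ell^2}\prod_i\|F_i\|_{\ell^2}
\end{equation}
for every $\omega\ge0$. Take $\omega(n)=\jb n^{-\rho(1+\nu)}$, which is in $\ell^2$ because $\rho(1+\nu)>\frac12$, and sum over $j$.
\end{proof}

\section{Local well-posedness}\label{S:lwp}

\subsection{Bilinear estimates}

\begin{lemma}\label{L:mult}
Let $s\ge\s$, $0\le\kappa\le\min(s-\s,2\rho-1)$, and $N\ge1$. For $k\in\Gamma$ and $j=0,1,2$,
\begin{equation}\label{mult}
\frac{|k_j|\,a(k_j)^{2s+\kappa}}{\jb\Xi^\rho\,\Pi(k)^s}
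\les\min(M,N)^\s\big(\ind_\RR(k)+\jb m^{-\rho(1+\nu)}\big).
\end{equation}
Consequently,
\begin{equation}\label{bil}
\|X_{t,r}(f,g)\|_{s+\kappa,N}\les\max(1,N^\s)\,|t-r|^\g\|f\|_{s,N}\|g\|_{s,N}.
\end{equation}
\end{lemma}

\begin{proof}
Put $L=\min(M,N)\ge1$. Then $M=La(M)$, and $|k_i|\le La(k_i)$ for every $i$.

On $\RR$ we have $|\Xi|\ges M^{1-\nu}$ and $a(k_i)\sim a(M)$ for every $i$. So the left-hand side of \eqref{mult} is at most a constant times
\[
M^\s a(M)^{\kappa-s}\le M^\s a(M)^{-\s}=L^\s.
\]
Off $\RR$ we have $|\Xi|\ges M^2$. By \eqref{prod}, the left-hand side is at most a constant times
\begin{align*}
L^{1-2\rho}a(k_j)^{2s+\kappa+1}a(M)^{-2s-2\rho}a(m)^{-s}
&\le L^{1-2\rho}a(k_j)^{\kappa+1-2\rho}a(m)^{-s}\\
&\le L^{1-2\rho}a(m)^{\kappa+1-2\rho-s}\\
&\le L^\s\big(La(m)\big)^{1-2\rho-\s}.
\end{align*}
The three steps use, in order, $s+\rho\ge\s+\rho>0$, $\kappa\le2\rho-1$, and $\kappa\le s-\s$. Since $1-2\rho-\s=-\rho(1+\nu)$ and $La(m)\ge\max(1,m)$, this proves \eqref{mult}.

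Now insert \eqref{irr} and \eqref{mult} in \eqref{dual}, with $k_j$ the frequency of $h$. Apply Lemma \ref{L:res}(iii) to the sequences $a^s|\ft f|$, $a^s|\ft g|$, and $a^{-s-\kappa}|\ft h|$. Duality and density give \eqref{bil}. This also shows that \eqref{dual} holds, with absolute convergence, for $f,g\in\HH^s$ and $h\in\HH^{-s-\kappa}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main} (i)--(ii)}

Take $N=1$. Part (i) follows from Lemma \ref{L:fix} and \eqref{bil} with $\kappa=0$. By \eqref{bil} and \eqref{young}, the integral in \eqref{YDE} belongs to $C^\g([0,\tau];\HH^{s+\kappa})$. Part (ii) follows, because $(u,v)(t)-U(t)z_0=U(t)(z_t-z_0)$ and $U(t)$ is a strongly continuous family of isometries of $\HH^{s+\kappa}$. \qed

\section{Global well-posedness}\label{S:gwp}

\subsection{The energy identity}

Let $s\ge\s$. Given even weights $p,q$ with $0\le p,q\les a^{2s}$, define
\begin{align*}
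E(f)&=\sum_{n\in\Z}\Big(p(n)|\ft{f^1}(n)|^2+q(n)|\ft{f^2}(n)|^2\Big),\\
\Psi(k)&=k_0p(k_0)+k_1q(k_1)+k_2q(k_2),\\
\Lambda_{t,r}(f,g,h)&=-i\sum_{k\in\Gamma}\Psi(k)\Phi_{t,r}(\Xi)\,\ft{f^1}(k_0)\ft{g^2}(k_1)\ft{h^2}(k_2).
\end{align*}
Every solution in $\HH^s$ satisfies
\begin{equation}\label{energy}
E(z_t)-E(z_r)=\int_r^t\Lambda_{dt'}(z,z,z).
\end{equation}
Indeed, Lemma \ref{L:sew} gives $z_t=z_r+X_{t,r}(z_r,z_r)+O(|t-r|^{2\g})$. Expand $E(z_t)$, compute the cross term by \eqref{dual}, and symmetrize in $k_1$ and $k_2$. The result is
\[
E(z_t)-E(z_r)=\Lambda_{t,r}(z_r,z_r,z_r)+O(|t-r|^{2\g}).
\]
Since $2\g>1$, summing over finer and finer partitions yields \eqref{energy}.

\subsection{Proof of Theorem \ref{T:main} (iii)}

Decreasing $\eps$ decreases $\s$, so we may assume that $\s<0$ and $s>\g\s$. Take $p=q=a^{2s}$, so that $E(f)=\|f\|_{s,N}^2$. If $M\le N$, then $\Psi=k_0+k_1+k_2=0$. If $M>N$, we apply \eqref{mult} with $\kappa=0$ to each of the three terms of $\Psi$. With Lemma \ref{L:res}(iii), this gives
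\begin{equation}\label{flux}
|\Lambda_{t,r}(f,g,h)|\les N^\s|t-r|^\g\|f\|_{s,N}\|g\|_{s,N}\|h\|_{s,N}.
\end{equation}

Let $R=2N^{\max(-s,0)}(1+\|z_0\|_{s,1})$. By \eqref{data}, $E(z_0)\le R^2/4$. Since $\s<0$, the constant in \eqref{bil} does not depend on $N$. So whenever $E(z_{t_0})\le R^2$, Lemma \ref{L:fix} extends the solution to $J=[t_0,t_0+\tau]\cap[0,T]$, where $\tau\sim R^{-1/\g}$, and $|z|_J\le2R$ in the norm $\|\cdot\|_{s,N}$. By \eqref{energy}, \eqref{flux}, and \eqref{young}, the change of $E$ on $J$ is
\[
O(N^\s\tau^\g R^3)=O(N^\s R^2).
\]
It takes $O((1+T)R^{1/\g})$ such steps to reach time $T$. Since $\s+\max(-s,0)/\g<0$, we have $N^\s R^{1/\g}\to0$ as $N\to\infty$. We may therefore fix $N$ so large that these changes add up to at most $R^2/2$. By induction, $E\le R^2$ at the start of every step, and the solution exists on $[0,T]$.

The choice of $N$ is uniform on bounded sets of data, so Lemma \ref{L:fix} also gives Lipschitz dependence on such sets. As $T$ is arbitrary, Theorem \ref{T:main} is proved. \qed

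\section{Global well-posedness without a local theory in \texorpdfstring{$L^2$}{L2}}\label{S:pos}

We now prove Theorem \ref{T:pos}. When $\s>0$, the near resonances make the factor $N^\s$ in \eqref{flux} large. We choose $p$ and $q$ so that $\Psi$ is small near the resonances. We then use the sparseness of the nearly resonant frequencies to control the solution on intervals much longer than the local existence time.

If decreasing $\eps$ makes $\s\le0$, then Theorem \ref{T:main}(iii) applies. Otherwise, by \eqref{extra}, we may decrease $\eps$ so that $0<(1-\g)\s<\g(3\rho-1)$. Since $\s<1$ and $\g>\frac12$, we can then fix $\theta$ with
\[
\tfrac12\le\theta<1,\qquad\theta\le3\rho-1,\qquad(1-\g)\s<\g\theta.
\]
Put $\lambda=\min(\theta,\s)$ and $\beta=\g\lambda/\s$, so that $1-\g<\beta\le\g$. By Lemma \ref{L:res}(i), $\jb\Xi^{-\rho}\les(M^2d)^{-(1+\theta)/3}$ and $d\le M$. Hence
\begin{equation}\label{two}
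d\,\jb\Xi^{-\rho}\les M^{-\theta},\qquad M\jb\Xi^{-\rho}\les d^{-\theta}.
\end{equation}

Let $N$ be so large that $\eta:=1/\log N\le\min(\frac s2,1-\theta,\frac14)$. Write $\|\cdot\|=\|\cdot\|_{s,N}$, and set
\[
\ell=\sqrt{\log N},\qquad\omega(x)=\jb x^{-\theta-\eta},\qquad
\|f\|_W=\sum_{n\in\Z}\omega(n)a(n)^s|\ft f(n)|.
\]
The function $|x|\omega(x)$ increases with $|x|$. For fixed $\xi\ne0$, and uniformly in $x\in\R$,
\begin{equation}\label{om}
\sum_{n\in\Z}\omega(\xi n+x)^2\les\ell^2,\qquad \jb x^{-\theta}a(x)^{-s/2}\les\omega(x).
\end{equation}
The first bound uses $\theta\ge\frac12$, and the second uses $\jb x^\eta\les(Na(x))^\eta\le e\,a(x)^{s/2}$. In particular, $\|f\|_W\les\ell\|f\|$.

\subsection{A modified energy}

Let $E_N$ and $\Lambda$ be the energy and the trilinear form of Section \ref{S:gwp} for the weights
\begin{equation}\label{pq}
p(n)=\int_{-c}^{1-c}a(yn)^{2s}\,dy,\qquad q(n)=\int_0^1a(yn)^{2s}\,dy.
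\end{equation}
Since $\min(1,|y|)\le a(yn)/a(n)\le\max(1,|y|)$ and $s>0$, we have $E_N(f)\sim\|f\|^2$.

\begin{lemma}\label{L:flux}
For each $j=0,1,2$,
\[
|\Lambda_{t,r}(f_0,f_1,f_2)|\les|t-r|^\g\big(\|f_j\|_W+N^{-1}\ell\|f_j\|\big)\prod_{i\ne j}\|f_i\|.
\]
\end{lemma}

\begin{proof}
In terms of the odd function $\phi(x)=\int_0^xa(y)^{2s}dy$,
\[
\Psi(k)=\phi(ck_0)+\phi((1-c)k_0)+\phi(k_1)+\phi(k_2).
\]
For each $i$, the four arguments split into two pairs with sums $d_i$ and $-d_i$. The mean value theorem therefore gives $|\Psi|\les d\,a(M)^{2s}$. By \eqref{prod} and \eqref{two},
\[
|\Psi|\,\jb\Xi^{-\rho}\,\Pi^{-s}\les M^{-\theta}a(m)^{-s}.
\]
Let $b=\frac12\min(s,1)$. If $M\le N^{1+1/b}$, then $M^\eta\les1$, and the right-hand side is $\les\omega(M)\le\omega(k_j)$. Otherwise, since $b\le\theta$ and $\jb m^b\les N^ba(m)^{s/2}$, it is
\[
\les M^{-b}\jb m^{b-\theta}a(m)^{-s}\les(N/M)^b\jb m^{-\theta}a(m)^{-s/2}\les N^{-1}\omega(m).
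\]
We conclude by \eqref{irr}, \eqref{conv}, and \eqref{om}.
\end{proof}

\subsection{Regularity in time}

\begin{lemma}\label{L:time}
Given $R>0$, there is $\delta\in(0,1]$, independent of $N$, with the following property. If $\ell|J|^\g\le\delta$ and $z$ is a solution on $J$ with $\sup_J\|z\|\le R$, then
\[
\|z_t-z_r\|_W\les_R\ell\,\big(|t-r|/|J|\big)^\beta\qquad(r,t\in J).
\]
\end{lemma}

\begin{proof}
For $D\ge2$, let $\RR_D=\{k\in\Gamma:d<D^{-1-\nu}\}\subset\RR$. Let $S=-S$ be the set of all entries of triples in $\RR_D$, and let $P$ be the Fourier projection onto $\Z\setminus S$. The constants below do not depend on $D$.

\smallskip\noindent
\textbf{Step 1: the set $S$ is sparse.} Let $j\in\{1,2\}$, and let $k,k'$ be distinct points of $\Gamma\cup\{0\}$ at which $|d_j|<D^{-1-\nu}$. Then $k_0\ne k_0'$, and \eqref{dio} applied to $k-k'$ gives $|k_0-k_0'|\ges D$. By Lemma \ref{L:res}(ii),
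\[
\sum_{n\in S}\omega(n)^2\les\sum_{n\ge1}(nD)^{-2\theta-2\eta}\les\ell^2D^{-2\lambda}.
\]
Hence
\begin{equation}\label{sparse}
\|(1-P)f\|_W\les\ell D^{-\lambda}\|f\|.
\end{equation}

\smallskip\noindent
\textbf{Step 2: the driver outside $S$.} We claim that
\begin{align}
\|PX_{t,r}(f,g)\|_W+\|PX_{t,r}(g,f)\|_W&\les(\ell+D^\s)|t-r|^\g\|f\|_W\|g\|,\label{W1}\\
\|PX_{t,r}(f,g)\|_W&\les(\ell^2+D^{\s-\lambda})|t-r|^\g\|f\|\|g\|.\label{W2}
\end{align}
Put $F=a^s|\ft f|$ and $G=a^s|\ft g|$. By \eqref{dual}, \eqref{prod}, and the monotonicity of $|x|\omega(x)$, both left-hand sides are at most a constant times
\[
|t-r|^\g\sum_{i\ne j}\ \sum_{k\in\Gamma\setminus\RR_D}K(k)F(k_i)G(k_j),\qquad
K=\omega(M)M\jb\Xi^{-\rho}a(m)^{-s}.
\]

On $\RR\setminus\RR_D$ we have $d\ges\min(M,D)^{-1-\nu}$, and so $M\jb\Xi^{-\rho}\les M^{1-2\rho}d^{-\rho}\les\min(M,D)^\s$. Thus $K\les D^\s\omega(k_i)$. Since $\omega(M)\le M^{-\lambda}$, also $K\les D^{\s-\lambda}$. By Lemma \ref{L:res}(ii), the sum over these triples is both $\les D^\s\|f\|_W\|g\|$ and $\les D^{\s-\lambda}\|f\|\|g\|$.

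Off $\RR$, \eqref{two} and \eqref{om} give $K\les\omega(M)\omega(\min(d,m))$. Now $\min(d,m)=|l(k)|$, where $l$ is one of the five linear forms $k_0,k_1,k_2,d_1,d_2$. We bound $\omega(M)$ by $\omega(k_j)$ if $l=k_i$, and by $\omega(k_i)$ otherwise. This gives
\[
K\les\omega(k_i)\sum_{l\ne k_i}\omega(l(k)).
\]
No two of the five forms are proportional. So, for fixed $k_i$, each $l\ne k_i$ is an affine function of $k_j$ with a fixed nonzero slope. By Cauchy--Schwarz in $k_j$ and \eqref{om}, the sum over $\Gamma\setminus\RR$ is $\les\ell\|f\|_W\|g\|\les\ell^2\|f\|\|g\|$. This proves the claim.

\smallskip\noindent
\textbf{Step 3: the choice of $D$.} Let $A$ be the $\beta$-H\"older seminorm of $z$ on $J$ for the norm $\|\cdot\|_W$. It is finite because $\beta\le\g$. Fix $r<t$ in $J$, put $h=t-r$, and define $D$ by $D^\s h^\g=\delta$. Then $D\ge D^\s\ge\ell\ge2$.

Apply Lemma \ref{L:sew} on $[r,t]$, in the norm $\|\cdot\|_W$ and with $\zeta=\g+\beta$, to the Riemann sums for $P(z_t-z_r)$. The main term is bounded by \eqref{W2} and the remainder by \eqref{W1}. Adding \eqref{sparse}, we obtain
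\[
\|z_t-z_r\|_W\le C_R\big(\ell D^{-\lambda}+(\ell^2+D^{\s-\lambda})h^\g+D^\s Ah^{\g+\beta}\big),
\]
where $C_R\ge1$ does not depend on $\delta$. Take $\delta=1/(2C_R)$. We have $D^{-\lambda}=\delta^{-\lambda/\s}h^\beta$, $|J|\le1$, and $\ell^2h^\g\le\ell(h/|J|)^\beta$. Dividing by $h^\beta$ and taking the supremum over $r,t$ therefore gives $A\le C_R'\ell|J|^{-\beta}+\frac12A$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{T:pos}}

By Theorem \ref{T:main}(i), it suffices to bound the $\HH^s$-norm of a solution, on the part of $[0,T]$ where it exists, in terms of the norm of its data. Taking $p=q=1$ in \eqref{energy} shows that $\mu=\|z_t\|_{L^2}^2$ is constant. The constants below may depend on $\mu$.

Suppose that $E_N(z)\le\mu+2$ on $J=[t_0,t_1]$. Then $\sup_J\|z\|\le R$, with $R$ independent of $N$. Suppose also that $\ell|J|^\g\le\delta$, with $\delta$ from Lemma \ref{L:time}. We have $\|z_t-z_r\|\les N|t-r|^\g$ on $J$. Indeed, this follows from \eqref{bil}, Lemma \ref{L:fix}, and \eqref{young} when $N|t-r|^\g$ is small, and it is trivial otherwise. Together with Lemma \ref{L:time}, it gives
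\[
\|z_t-z_r\|_W+N^{-1}\ell\|z_t-z_r\|\les\ell\big(|t-r|/|J|\big)^\beta.
\]
Let $\Theta_{t,r}=\Lambda_{t,r}(z_r,z_r,z_r)$. By Lemma \ref{L:flux}, $|\Theta_{t,r}|\les\ell|t-r|^\g$, and Lemma \ref{L:sew} applies with $\zeta=\g+\beta$ and $A\les\ell|J|^{-\beta}$. So \eqref{energy} yields
\[
|E_N(z_{t_1})-E_N(z_{t_0})|\les\ell|J|^\g.
\]
By continuity, there is $\delta_1>0$, independent of $N$, such that
\begin{equation}\label{step}
E_N(z_{t_0})\le\mu+1\quad\Longrightarrow\quad E_N(z_t)\le\mu+2\quad\text{for }0\le t-t_0\le\delta_1(\log N)^{-\frac1{2\g}},
\end{equation}
as long as $t\le T$ and the solution exists.

Let $N'=2^{1/(2s)}N$. Then $a_{N'}^{2s}-1\le\frac12(a_N^{2s}-1)$. Both integrals in \eqref{pq} are over intervals of length one, so
\[
E_{N'}(z_t)-\mu\le\tfrac12\big(E_N(z_t)-\mu\big).
\]
Thus the conclusion of \eqref{step} for $N$ implies its hypothesis for $N'$.

Since $E_N(z_0)-\mu\les N^{-2s}\|z_0\|_{s,1}^2$, we can start at time $0$ with some large $N_0$. We then apply \eqref{step} successively with $N_j=2^{j/(2s)}N_0$. The series $\sum_j(\log N_j)^{-1/(2\g)}$ diverges because $2\g>1$, so finitely many steps cover $[0,T]$. If $N_j$ is the last value used, then $E_{N_j}(z_t)\le\mu+2$ throughout, because $E_N$ decreases with $N$. This is the required bound. \qed

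\end{document}
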